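# Optimal Evaluation of Polynomials with Rational Preprocessing over Every Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahle and Knudsen recently showed that, after rational preprocessing, a monic polynomial of degree $n$ can be evaluated with $\lfloor n/2\rfloor+1$ multiplications and $\frac54n+O(\log^2 n)$ additions, in characteristic zero or $p>n$.

We determine the exact number of multiplications over every field, for all sufficiently large $n$, when the preprocessing must be defined everywhere. It is $\lceil n/2\rceil$, unless $n$ is even and divisible by the characteristic, in which case it is $n/2+1$. Our schemes attain this count with polynomial preprocessing and only $n+O(\sqrt n)$ additions.

This disproves the even-degree conjecture of Ahle and Knudsen, which already fails at degree 12. It proves their characteristic-two conjecture for large $n$. It also answers the remaining half of a question of Rabin and Winograd (1972).

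## 1 Introduction

Suppose that a polynomial
$$P=x^n+a_{n-1}x^{n-1}+\dots+a_1x+a_0$$
is known in advance and will be evaluated many times. Horner's rule spends $n-1$ multiplications on each evaluation. If the coefficients may be transformed beforehand, about half of these can be saved. Motzkin [Mot55] and Belaga [Bel58] showed that $\lceil n/2\rceil$ multiplications are necessary, and that over $\mathbb C$ they suffice. Their preprocessing solves algebraic equations, so it leaves the field of the coefficients.

Rabin and Winograd [RW72] used field operations only. They obtained $n/2+O(\log n)$ multiplications with $n+o(n)$ additions, and asked whether this could be improved. Ahle and Knudsen [AK26, Theorem 1] removed the logarithmic term, at the cost of more additions and a restriction on the characteristic. They left three problems:

- They conjectured that at every even degree $n\ge6$, everywhere-defined rational preprocessing forces $n/2+1$ multiplications. They proved this for $n=6$.
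- They conjectured that $\lfloor n/2\rfloor+1$ multiplications suffice in characteristic 2, and gave circuits for odd $n\le21$.
- They asked whether $\lfloor n/2\rfloor+1$ multiplications are compatible with $n+o(n)$ additions.

We settle all three for large $n$.

**Main Results.**

- **Upper bound.** Over every field and for all $n\ge n_0$, we use at most $\lfloor n/2\rfloor+1$ multiplications and $n+O(\sqrt n)$ additions. If $n$ is even and nonzero in the field, we use only $n/2$ multiplications (Theorem 1).
- **Lower bound.** If $n\ge4$ is even and divisible by the characteristic, then $n/2$ multiplications do not suffice (Theorem 2). So the multiplication count of Theorem 1 is optimal in every case.
- **A small counterexample.** Six multiplications evaluate every monic polynomial of degree 12, with preprocessing polynomial over $\mathbb Z[1/6]$ (Section 2.2).
- **Arbitrary rings.** For every $n$, one circuit with at most $\lfloor n/2\rfloor+2$ multiplications works over all commutative rings (Theorem 3).

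Two features of [AK26, Theorem 1] are not retained. That theorem covers every degree, whereas our absolute constant $n_0$ is large and has not been optimized. Its circuits have logarithmic multiplicative height, whereas ours contain a path of order $\sqrt n$ multiplications.

## 2 Polynomial Evaluation with $\lceil n/2\rceil$ Multiplications and Polynomial Preprocessing

We use the model of [AK26]. Let $\mathbb F$ be a field of characteristic $p\ge0$. For an integer $m$, we write $p\mid m$ if $m=0$ in $\mathbb F$, and otherwise call $m$ a *unit*.

An *evaluation scheme* of degree $n$ is an arithmetic circuit with inputs $x$ and *keys* $\theta=(\theta_1,\dots,\theta_d)$ whose output is monic of degree $n$ in $x$. A multiplication is counted unless one factor is a fixed field element. Subtractions count as additions. Let $\mathsf{coeff}(\theta)\in\mathbb F^n$ be the vector of nonleading coefficients of the output.

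**Preprocessing.** A *preprocessing* is a right inverse of $\mathsf{coeff}$. A rational preprocessing is *everywhere defined* if its denominators have no zero in $\mathbb F^n$. We call a scheme *bijective* if it has exactly $n$ keys and $\mathsf{coeff}$ is a polynomial automorphism. Such a scheme has polynomial preprocessing.

We use two standard facts, both proved in [AK26].

**Fact 1** ([AK26, Appendix B]). If $C,C'$ are polynomial self-maps of affine $n$-space over a field and $C'\circ C=\mathrm{id}$ as a polynomial identity, then $C\circ C'=\mathrm{id}$.

**Fact 2** ([AK26, Section 4]). Over an infinite field, an everywhere-defined rational right inverse of a polynomial map $\mathbb F^n\to\mathbb F^n$ is also a left inverse.

By Fact 1, a scheme with $n$ keys is bijective once we can *decode* it, that is, write each key as a polynomial in the output coefficients.

### 2.1 Main Result

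Put
$$\mathsf M_p(n)=\begin{cases}n/2+1&\text{if $n$ is even and }p\mid n,\\ \lceil n/2\rceil&\text{otherwise.}\end{cases}$$

**Theorem 1.** There are absolute constants $n_0$ and $C$ such that, for every field of characteristic $p\ge0$ and every $n\ge n_0$, there is a bijective evaluation scheme of degree $n$ with $\mathsf M_p(n)$ multiplications and at most $n+C\sqrt n$ additions. The circuit depends only on $n$ and $p$, and it contains no multiplication by a constant.

**Theorem 2.** Let $n\ge3$. An evaluation scheme of degree $n$ has at least $\mathsf M_p(n)$ multiplications if either

- $\mathbb F$ is infinite and the scheme has everywhere-defined rational preprocessing, or
- $\mathbb F$ is finite and the scheme has any preprocessing.

**Theorem 3.** For every $n\ge1$ there is an evaluation scheme of degree $n$ with at most $\lfloor n/2\rfloor+2$ multiplications whose coefficient map is a polynomial automorphism over $\mathbb Z$. It is therefore valid over every commutative ring.

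Over a finite field, uniform keys in a bijective scheme give a uniform monic polynomial. Thus Theorem 1 yields exactly $k$-wise independent hashing [WC81] with at most $\lfloor k/2\rfloor+1$ multiplications, for $k\ge n_0$ and every finite field with at least $k$ elements, including the fields $\mathbb F_{2^w}$.

### 2.2 Intuition and Construction Outline

**A warm-up: degree 12 with six multiplications.** Assume that 6 is a unit, and compute
$$\begin{aligned}
y&=x(x+\alpha_1), & S&=(v+\alpha_6)(v+x+\alpha_7)+z+\alpha_8,\\
v&=(x+\alpha_2)(y+\alpha_3), & F&=(y+\alpha_9)(z+\alpha_{10}),\\
z&=(y+\alpha_4)(y+x+\alpha_5), & P&=(S+x+\alpha_{11})(S-x-\alpha_{11})+F+\alpha_{12}.
\end{aligned}$$
Both $S$ and $F$ are monic sextics. So $P-x^6$ agrees with $S^2$ in degrees $6,\dots,11$, and these coefficients determine $S$. We then know
$$F^*=P-S^2+x^2=F-2\alpha_{11}x+\alpha_{12}-\alpha_{11}^2 .$$
Expanding,
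$$\begin{aligned}
v&=x^3+(\alpha_1+\alpha_2)x^2+(\alpha_1\alpha_2+\alpha_3)x+\alpha_2\alpha_3,\\
z&=y^2+xy+(\alpha_4+\alpha_5)y+\alpha_4x+\alpha_4\alpha_5,\\
S&=v^2+xv+(\alpha_6+\alpha_7)v+\alpha_6x+\alpha_6\alpha_7+z+\alpha_8 .
\end{aligned}$$
Each coefficient in the following table equals the displayed pivot plus a polynomial in the quantities found at earlier steps.

| Step | Coefficient | Pivot | Step | Coefficient | Pivot |
|---|---|---|---|---|---|
| 1 | $[x^5]F^*$ | $3\alpha_1$ | 7 | $[x^3]F^*$ | $\alpha_4$ |
| 2 | $[x^5]S$ | $2\alpha_2$ | 8 | $[x^2]F^*$ | $\alpha_{10}$ |
| 3 | $[x^4]S$ | $2\alpha_3$ | 9 | $[x^1]S$ | $\alpha_6$ |
| 4 | $[x^3]S$ | $\alpha_6+\alpha_7$ | 10 | $[x^0]S$ | $\alpha_8$ |
| 5 | $[x^2]S$ | $\alpha_4+\alpha_5$ | 11 | $[x^1]F^*$ | $-2\alpha_{11}$ |
| 6 | $[x^4]F^*$ | $\alpha_9$ | 12 | $[x^0]F^*$ | $\alpha_{12}$ |

The scheme is therefore bijective. This disproves the even-degree conjecture.

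**Two channels.** The general construction follows the example. We write $P=x^jS^k+F+\cdots$, with $k=2$, or with $k=3$ in characteristic 2. Taking a $k$th root separates $S$ from $F$, so the decoder sees two polynomials. We call them *channels*.

**Reading the shared keys.** In the example, $S$ begins like $v^2$ and $F$ begins like $y^3$. In general the channels begin like two different monomials in shared wires $G$ and $H$. If the determinant of the exponents is a unit, the top coefficients of the channels determine those of $G$ and $H$. At even degree, this is where the hypothesis $p\nmid n$ enters. We design $G$ and $H$ so that their top coefficients reveal a *table* of wires, one of each degree up to about $\sqrt n/10$.

**Filling.** Once the table is known, each remaining key is made responsible for one coefficient. Almost all these keys lie in products of about $\sqrt n$ factors, whose additions do nothing but add keys. When the coefficients are arranged in a grid, each such product controls a hook-shaped set, and the hooks tile a square. This gives the addition bound.

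### 2.3 Related Work

The classical theory is surveyed by Pan [Pan66] and Knuth [Knu97, §4.6.4]. It includes Belaga's lower bound of $n$ additions, which Theorem 1 matches up to $O(\sqrt n)$. Winograd's earlier scheme [Knu97, §4.6.4, exercise 44] works modulo every integer with $n/2+O(\log n)$ multiplications. Theorem 3 replaces that logarithm by a constant.

The closest work is [AK26], and we borrow several of its ideas:

- decoding coefficients from the top down with constant pivots, relative to wires that are already known;
- recovering a polynomial from the top of its square, and computing two squares with one multiplication;
- comparing a product of linear factors with the sum of its partial products, which they use for injective hashing and which underlies Lemma 2;
- counting fixed points of a translation, which they use in characteristic 2 and which we extend in Section 3.

Separating two keys by a gate $(U+\alpha)(U+x+\beta)$ goes back to Motzkin's quartic, and Lemma 1 generalizes it. The main new ingredients are the hook tiling (Lemma 4) and the two-channel construction (Proposition 5).

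## 3 Lower Bound

**Proof of Theorem 2.** Let the scheme have $m$ multiplications. Each factor of a multiplication, and the output, is a fixed linear combination of $x$ and earlier products, plus an affine function of the keys. Call that function its *slot*.

*Normal form.* The first product is $(Ax+u)(Bx+v)=ABx^2+\sigma x+uv$, where $A,B$ are fixed and $\sigma=Av+Bu$. Let $\mathbf s\in\mathbb F^{2m-1}$ list the other slots. Let $\lambda,\varepsilon\in\mathbb F^{2m-1}$ list the fixed coefficients of the first product and of $x$ in the corresponding factors and output.

Replace the first product by $ABx^2+\sigma x$ and replace $\mathbf s$ by $\mathbf s+uv\lambda$. The output is unchanged. It is now a polynomial $f_q$ depending only on $q=(\sigma,\mathbf s)\in\mathbb F^{2m}$.

Let $\Gamma(q)$ be the lowest $n$ coefficients of $f_q$. The preprocessing gives a map $\rho:\mathbb F^n\to\mathbb F^{2m}$ with $f_{\rho(c)}=x^n+\sum c_ix^i$, so $\Gamma\circ\rho=\mathrm{id}$. Counting over a finite field, or differentiating over an infinite one, gives Motzkin's bound $2m\ge n$.

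*The case $2m=n$ and $p\mid n$.* Now $\rho\circ\Gamma=\mathrm{id}$, by counting or by Fact 2. Hence $q\mapsto f_q$ is a bijection onto the monic polynomials of degree $n$. Substituting $x+1$ for $x$ in the circuit gives
$$f_q(x+1)=f_{q'}(x),\qquad q'=\bigl(\sigma+2AB,\ \mathbf s+\varepsilon+(AB+\sigma)\lambda\bigr).$$
So $f_q$ is invariant under $x\mapsto x+1$ exactly when $q'=q$. This condition involves only $\sigma$.

The invariant polynomials are the polynomials in $x^p-x$. Those that are monic of degree $n$ form a nonempty affine space of dimension $n/p$. So the condition holds for some value $\sigma_0$, and $\Gamma$ maps the whole hyperplane $\sigma=\sigma_0$ into that space. But $n/p<n-1$. Over a finite field this contradicts the injectivity of $\Gamma$. Over an infinite field it contradicts the invertibility of the Jacobian of $\Gamma$, which follows from $\rho\circ\Gamma=\mathrm{id}$. ∎

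## 4 Open Problems

**Small degrees.** Over $\mathbb Q$, the count $n/2$ is attained at $n=4$ and $n=12$, but not at $n=6$ [AK26]. What is the full list of exceptions? In characteristic 2, the odd degrees between 21 and $n_0$ remain open.

**Additions and height.** Is the excess of order $\sqrt n$ necessary for bijective schemes with the optimal multiplication count? Can that count be combined with $n+o(n)$ additions and logarithmic height?

**One circuit for all rings.** Can the count in Theorem 3 be lowered by one?

## References

[AK26] T. D. Ahle and J. B. T. Knudsen. Fast evaluation of polynomials with rational preprocessing. arXiv:2609.06022, 2026.

[Bel58] E. G. Belaga. Some problems involved in the computation of polynomials. *Dokl. Akad. Nauk SSSR* 123 (1958), 775–777.

[Knu97] D. E. Knuth. *The Art of Computer Programming*, vol. 2, 3rd ed. Addison-Wesley, 1997.

[Mot55] T. S. Motzkin. Evaluation of polynomials. *Bull. Amer. Math. Soc.* 61 (1955), 163.

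[Pan66] V. Ya. Pan. Methods of computing values of polynomials. *Russian Math. Surveys* 21:1 (1966), 105–136.

[RW72] M. O. Rabin and S. Winograd. Fast evaluation of polynomials by rational preparation. *Comm. Pure Appl. Math.* 25 (1972), 433–458.

[WC81] M. N. Wegman and J. L. Carter. New hash functions and their use in authentication and set equality. *J. Comput. System Sci.* 22 (1981), 265–279.

## Appendix A Decoder Calculus

*Row* $i$ of a polynomial is its coefficient of $x^i$. If $U$ is monic of degree $N$, then *depth* $\delta$ is row $N-\delta$, and we write $U^{[\delta]}$ for that coefficient. The *top $D$ coefficients* are those at depths $1,\dots,D$. "Determined by" always means "given by a polynomial formula in". A quantity is *known* if the decoder has already found it.

For monic $U$ and $V$,
$$(U^\mu V^\nu)^{[\delta]}=\mu U^{[\delta]}+\nu V^{[\delta]}+(\text{a polynomial in their coefficients of depth}<\delta).\tag{1}$$
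In particular, if $k$ is a unit, then $U$ is determined by the top $\deg U$ coefficients of $U^k$.

**Definition 1 (Covering).** Let the coefficients of $\Phi$ be polynomials in some keys and some known quantities. We say that $\Phi$ *covers* a set $\mathcal R$ of rows if, after an invertible linear change, its keys can be labelled $(\theta_\rho)_{\rho\in\mathcal R}$ so that:

- row $i$ involves only the keys $\theta_\rho$ with $\rho\ge i$;
- each row $\rho\in\mathcal R$ equals a nonzero constant times $\theta_\rho$, plus terms free of $\theta_\rho$.

The keys are then determined by $\Phi$ and the known quantities, by reading rows downwards. If polynomials with disjoint keys cover disjoint sets, their sum covers the union. Multiplying by a known monic polynomial of degree $s$ shifts the covered set by $s$.

To use derivatives safely, we work over the local ring $\mathbb Z_{(p)}$, which is $\mathbb Q$ if $p=0$. We treat the known quantities as indeterminates and map to $\mathbb F$ afterwards. Say that a key $\theta$ *occupies* row $\rho$ if $\partial\Phi/\partial\theta$ has degree $\rho$ in $x$ and its leading coefficient is a unit of $\mathbb Z_{(p)}$. This ring has characteristic zero, so if the keys occupy distinct rows, then $\Phi$ covers those rows.

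**Definition 2 (Networks).** A *network* starts from known monic polynomials, its *sources*. Each *gate* is the product of two *factors*, and the output is one more factor. A factor has the form
$$K=U+\Phi_K+\theta_K .$$
Its *base* $U$ is a source or an earlier gate. Its key $\theta_K$ is fresh, and may be omitted. Its *perturbation* $\Phi_K$ has degree less than $\deg U$. It may have keys of its own, but involves none of the keys $\theta_{K'}$.

The *gap* of $K$ is $\deg U-\max(\deg\Phi_K,0)$. Its *multiplicity* $m_K$ is the number of paths from $K$ to the output. The keyed factors with base $U$ form the *family* of $U$.

A *chain* on a list of factors multiplies them from left to right. Its partial products of two or more factors are its *nodes*. Each node but the last is the base of exactly one keyed factor, which enters the next multiplication.

**Lemma 1 (Depths in a network).** Let $F$ be the output of a network.

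(a) Let $K_0,\dots,K_t$ be the family of a base of degree $d$, with all multiplicities units. For $1\le j\le t$, suppose that $\Phi_{K_j}-\Phi_{K_0}$ is monic of degree $\ell_j\ge1$, and that every factor following a member of the family on a path to the output has gap greater than $d-\ell_j$. Then, after an invertible linear change, the keys of the family occupy the depths
$$d,\quad 2d-\ell_1,\ \dots,\ 2d-\ell_t .$$

(b) Let $\Psi$ have keys of its own, occupying a set $\mathcal R$ of its rows. Suppose that $\Psi$ occurs only as a summand in the perturbations of some factors with a common base of degree $d$, and that their multiplicities sum to a unit. Then its keys occupy the depths $d-\rho$ of $F$, for $\rho\in\mathcal R$.

*Proof.* Let $N=\deg F$. Consider a path of factors $K=K^0,K^1,\dots,K^u=F$, and let $U^i$ be the base of $K^i$. By the chain rule, this path contributes
$$\prod_{i=1}^u\frac{U^i}{K^{i-1}}=\frac FK\prod_{i=1}^u\frac{U^i}{K^i}$$
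to $\partial F/\partial K$. As a Laurent series in $1/x$, we have $U^i/K^i=1+O(x^{-\mathrm{gap}(K^i)})$. Hence
$$\frac{\partial F}{\partial K}=\frac FK\bigl(m_K+O(x^{-\kappa})\bigr),\tag{2}$$
where $\kappa\ge1$ is the least gap of a factor following $K$. This proves (b), and shows that the key of $K_0$ occupies depth $d$.

Write $\theta_j,m_j$ for the key and multiplicity of $K_j$. Replace $\theta_0$ by $\theta_0+\sum_{j\ge1}(m_j/m_0)\theta_j$ and keep the other keys. In the new coordinates, (2) gives for $j\ge1$
$$\frac{\partial F}{\partial\theta_j}=\frac{\partial F}{\partial K_j}-\frac{m_j}{m_0}\frac{\partial F}{\partial K_0}=-m_jF\,\frac{K_j-K_0}{K_jK_0}+O(x^{N-d-\kappa}),$$
now with $\kappa>d-\ell_j$. The main term has degree $N-2d+\ell_j$ and leading coefficient $-m_j$. The error has smaller degree. ∎

## Appendix B Construction Details

### B.1 The table and the seed

For $D\ge2$, define the *table*
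$$W_1=x,\qquad W_2=x(x+a_2),\qquad W_i=(x+a_i)(W_{i-1}+c_i)\quad(3\le i\le D).$$
Each $W_i$ is monic of degree $i$. The table has $D-1$ multiplications and $2D-3$ keys. Put
$$X=W_D,\qquad Y=W_1+\dots+W_{D-1}.$$

**Lemma 2 (Decoding the table).** Over $\mathbb Z$, the table keys are determined by the nonconstant coefficients of $X$ and $Y$.

*Proof.* Let $Y_i=W_1+\dots+W_i$. Suppose that $i\ge3$ and that $W_i$ and $Y_{i-1}$ are known up to additive constants. Since $Y_{i-1}^{[1]}=W_{i-1}^{[1]}+1$, we obtain
$$a_i=W_i^{[1]}-Y_{i-1}^{[1]}+1 .$$
Dividing by $x+a_i$ gives the quotient $W_{i-1}+c_i$, whatever constant was added to $W_i$. So $W_{i-1}$ and $Y_{i-2}=Y_{i-1}-W_{i-1}$ are known up to constants.

Descending to $i=2$ gives every $a_i$. Then $W_2$ is known exactly, and the stored quotients give $c_3,W_3,c_4,W_4,\dots$ in turn. ∎

**Proof of Theorem 3.** Horner's rule suffices for $n\le4$. Let $n=2k+1$ with $k\ge2$. Compute $y=x^2$, build the table with $D=k$ in the variable $y$, and output
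$$P=(x+b)(X(y)+c)+y\,(Y(y)+c')+c''.$$
This has $2k+1$ keys and $k+2$ multiplications. The odd part of $P$ gives $X+c$, and row $2k$ equals $b+1$. Subtracting the first product leaves $Y+c'$ and $c''$. Lemma 2 then gives the table keys, and hence $c$ and $c'$.

The decoder has integer coefficients, so Fact 1 over $\mathbb Q$ shows that it is a two-sided inverse over $\mathbb Z$. For even $n$, output $xQ+c$ with $Q$ of degree $n-1$. ∎

The *seed* consists of the table and two further gates,
$$G=(X+\alpha)(Y+\beta),\qquad H=(G+\gamma)(X+\alpha'),$$
of coprime degrees $g=2D-1$ and $h=3D-1$.

**Lemma 3 (Decoding the seed).** The $2D$ seed keys other than $\gamma$ are determined by the top $D$ coefficients of $G$ and $H$.

*Proof.* We have $H/G=(X+\alpha')(1+\gamma/G)$ and $g>D$, so the data determine $X+\alpha'$. Next,
$$\frac G{X+\alpha'}=(Y+\beta)\Bigl(1+\frac{\alpha-\alpha'}{X+\alpha'}\Bigr).$$
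Depths $1,\dots,D-1$ of this series give $Y+\beta$, and depth $D$ gives $\alpha-\alpha'$. Now apply Lemma 2. ∎

### B.2 Filling rows with hooks

A *simple gate* is a product $(W_i+\theta)(W_j+\theta')$ with $i\ne j$. Its keys occupy rows $j$ and $i$.

**Lemma 4 (Fill).** For every $\eta$ there is a constant $c$ such that the following holds for all large $L$. Let $\mathcal R\subseteq\{1,\dots,L\}$ have even size, contain $L$, and omit at most $\eta$ rows. Let $W_\ell$ be known for $\ell\le3(\sqrt L+c)$. Then there is a polynomial of degree at most $L+\sqrt L+c$ whose keys, after an invertible linear change, occupy exactly the rows of $\mathcal R$, one each. It costs $|\mathcal R|/2$ multiplications, with two keys each, and $|\mathcal R|+O_\eta(\sqrt L)$ additions.

*Proof.* **The grid.** Put $c=5\eta+6$. We choose an integer $d\in[\sqrt L+\eta+2,\sqrt L+c]$ that divides neither $L$, nor $b$, nor $L-b$, for any omitted row $b$. These are at most $2\eta+1$ positive integers not exceeding $L$. Each has at most two divisors in the interval, because three such divisors have least common multiple at least $L^{3/2}/c^3>L$. The interval contains at least $4\eta+3$ integers, so $d$ exists.

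Call the residue classes modulo $d$ *columns*. Write $L=kd+e$ with $0<e<d$, so that $k\le\sqrt L\le d-\eta-2$. Columns $0$ and $e$ contain no omitted row. Neither do at least $k$ other columns. Choose $k-1$ of these, $0<e_1<\dots<e_{k-1}<d$, and keep another as a *spare*.

**The hooks.** For $1\le i\le k-1$, hook $i$ is a chain of degree $id+e_i$. Its first $i$ factors have base $W_d$, with perturbations $0$ and $W_{d-e_i+e_j}$ for $1\le j<i$. Its last factor has base $W_{e_i}$. All factors have keys, except the output. The node factors have gap at least $2d$, so Lemma 1(a) applies. The keys occupy these rows:

| Keys | Rows |
|---|---|
| nodes | $qd+e_i$ for $0\le q\le i-2$ |
| family of $W_d$ | $(i-1)d+e_j$ for $1\le j\le i$ |
| last factor | $id$ |

Thus hook $i$ takes the rows $qd+e_j$ with $\max(q+1,j)=i$, together with row $id$. The hooks occupy $k(k-1)$ distinct rows of $\mathcal R$, all below $L-d$.

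**The spine.** Let $L-d+\ell_1,\dots,L-d+\ell_{k-1}$ be the $k-1$ highest rows of $\mathcal R\setminus\{L,kd\}$, in decreasing order. By the bound on $k$, we have $1\le\ell_j<d$. Put $\tau=L-d+\ell_{k-1}$.

The *spine* is a chain of degree $L+d$. Its first $k$ factors have base $W_d$, with perturbations $0,W_{\ell_1},\dots,W_{\ell_{k-1}}$. Its last factor has base $W_{d+e}$. Again all factors but the output have keys. Subject to the gap condition checked below, Lemma 1(a) places its keys in row $L$, the $k-1$ rows just chosen, row $kd$, and the *node rows* $e+d,e+2d,\dots,L-d$. These all lie in $\mathcal R$ and avoid the hooks.

**The remaining rows.** An even number of rows of $\mathcal R$ remain, at most $L-k(k-1)=O_\eta(\sqrt L)$ of them. They lie below $\tau$ and include every row of the spare column below $\tau$. So consecutive remaining rows differ by at most $d$. Pair them consecutively.

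For a pair $\rho'<\rho$, let $o$ be the largest node row below $\rho'$, or $o=0$ if there is none. Form the simple gate on $W_{\rho-o}$ and $W_{\rho'-o}$. Both indices are less than $3d$.

If $o=0$, add this gate to the output. Otherwise add it to the perturbation of the factor on the spine node of degree $L+d-o$. By Lemma 1(b), its keys occupy rows $\rho$ and $\rho'$. In the second case $\rho'-o<d$, so the gate leaves that factor a gap of at least
$$L+d-\rho-(\rho'-o)>L-\tau=d-\ell_{k-1}.$$
This is the gap condition for the spine.

The required polynomial is the sum of the hooks, the spine, and the simple gates with $o=0$. Each key costs one addition. The other additions form the sums $W_d+W_\ell$ once each, attach the simple gates, and add up the chains. There are $O_\eta(\sqrt L)$ of them. ∎

### B.3 Two channels

From now on, all implied constants are absolute and $n$ is sufficiently large.

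**Proposition 5.** Let $N_1,N_2\in[n/4,n]$ be integers, not both divisible by $p$. Let $\mathcal H\subseteq[1,4]\cup[s,s+4]$ be a set of rows, where $N_2/3\le s\le N_2/2$. Suppose that $T=N_1+N_2-|\mathcal H|$ is odd.

Then there is a circuit with $T$ keys, $(T-1)/2$ multiplications and $T+O(\sqrt n)$ additions that computes $W_2=x(x+a_2)$ and monic polynomials $F_1,F_2$ of degrees $N_1,N_2$, with the following property. Let $E$ be any polynomial of degree less than $N_2-\sqrt n$, with further keys, that covers $\mathcal H$ once $F_1$ and $a_2$ are known. Then all keys, including those of $E$, are determined by $F_1$ and $F_2+E$.

*Proof.* **Step 1: Parameters.** Choose an even $D\in[\sqrt n/10-4,\sqrt n/10]$ such that $g=2D-1$ is a unit. One of any two consecutive even numbers has this property. Build the seed with this $D$. Let $r$ be the largest integer with
$$\Delta:=2^rg\le D^2/1000 .$$

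Each channel will cover its rows of depth greater than $D$, except that $F_2$ leaves out $\mathcal H$. The two numbers of rows sum to $T-2D$, so exactly one of them is even. That channel *owns* the key $\gamma$. Write $N$ for its degree and $N'$ for the degree of the other channel.

**Step 2: Exponents.** We choose representations
$$N=\mu g+\nu h,\qquad N'=\mu'g+\nu'h,\qquad g\le\nu,\nu'<3g .$$
There are two candidates for each of $\nu$ and $\nu'$. They differ by $g$, so they are distinct in $\mathbb F$. Since $N,N'\ge25D^2$, every choice has $g\le\mu,\mu'=O(D)$.

Choose $\nu$ to be a unit. Then choose $\nu'$ so that
$$g(\mu\nu'-\mu'\nu)=N\nu'-N'\nu$$
is a unit. If $p\nmid N$, one of the two candidates works. If $p\mid N$, then $p\nmid N'$ and both work.

Steps 3–6 apply to either channel. In them we write $F,N,\mu,\nu$ for its data, and we take $\mathcal H=\emptyset$ for $F_1$.

**Step 3: The skeleton.** Put $\mu_0=\mu$. For $0\le l<r$, write
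$$\mu_l=2\mu_{l+1}+t_l,\qquad t_l\in\{1,2,3,4\},\qquad \mu_{l+1}\text{ a unit}.$$
This is possible because the two choices of $t_l$ with the right parity give consecutive values of $\mu_{l+1}$. Put $t_r=\mu_r$. Since $\mu/2^r-4\le\mu_r\le\mu/2^r$, we have $1\le t_r=O(1)$.

Let $G_0=G$, and let $G_{l+1}$ be the product of two keyed factors with base $G_l$. Take $t_l$ further keyed factors with base $G_l$, for each $0\le l\le r$, and call them *chain factors of level $l$*. Do the same with $H$ and $\nu$, but stop at level $r-1$. All the bases $G_l,H_l$ have degree at most $\Delta$.

Multiply the chain factors in one chain, in this order:

1. one factor with base $G$, the *head*;
2. the factors of level at least 1, by nondecreasing degree;
3. the remaining factors of level 0, the *tail*.

The output $F$ is a keyed factor on the last node. It is monic of degree $\mu g+\nu h=N$.

We regard this as a network. In the channel that owns $\gamma$, the sources are $G$ and $X+\alpha'$, and $H$ is a gate whose factor $G+\gamma$ belongs to the family of $G$. In the other channel, $G$ and $H$ are sources. Every keyed factor has multiplicity $1$, or $\mu_l$ or $\nu_l$ with $l\ge1$, or $\nu$ in the case of $G+\gamma$. All these are units. Each family has $O(1)$ members.

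Give the head the perturbation $X+\Psi_0$, where
$$\Psi_0=\sum_{i=1}^{D/2-1}(W_i+\theta_i)(W_{D-1-i}+\theta_i').$$
The keys of $\Psi_0$ occupy its rows $1,\dots,D-2$.

In the family of each $G_l$ and $H_l$, give one member perturbation zero. For $G$, this member is $G+\gamma$ if that is present, and it is never the head. Give the other members, apart from the head, perturbations $W_\ell$ with distinct even $\ell\in(D/4,D/2)$.

**Step 4: The skeleton depths.** Step 6 will verify the gap condition of Lemma 1. That lemma assigns depths $D+1,\dots,g-1$ to $\Psi_0$, and the following *skeleton depths* to the other keys:

- the degree $d$ of each base $G_l$ or $H_l$;
- the numbers $2d-\ell$ from its family;
- the number $2g-D=h-1$, from the head;
- the degrees of the nodes.

We check that these are distinct. Any two of the numbers $2^lg,2^lh$ differ by at least $D-1$, and $\ell<D/2$. So the first three kinds are distinct. They are less than $2\Delta<N/4$, and they are even except for $g$ and $h$. The nodes before the tail have odd degree at least $3g>h$. The nodes in the tail have degree $N-O(D)>2\Delta$. Node degrees increase strictly, so all skeleton depths are distinct.

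The degrees of the chain factors lie in two geometric progressions, and each occurs $O(1)$ times. So a node before the tail that is created by a factor of degree $d$ has degree between $d$ and $O(d)$. Consequently:

(i) every interval $[t,5t]$ contains $O(1)$ skeleton depths;

(ii) before the tail, the nodes of degree at least $N/4$ are $\Omega(N)$ apart.

We must also avoid $\mathcal H$. Rows $1,\dots,4$ are free, because every node but the last has degree at most $N-g$. Only a node before the tail can meet the rows $[s,s+4]$. If one does, move one chain factor with base $G_1$ into the tail. This lowers the degrees of the nodes in (ii) by $2g$, after which none meets those rows. The other properties above are preserved.

**Step 5: Filling.** Put $\pi_i=2^ig$ for $0\le i\le r$. Consecutive node degrees differ by at most $\Delta$. So we can choose node degrees $\pi_{r+1}<\dots<\pi_q=N$ with
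$$\Delta\le\pi_i-\pi_{i-1}\le3\Delta\qquad(r<i\le q).$$
Here $q-r=O(1)$, and $\pi_i\le4\pi_{i-1}$ for all $i\geq1$.

For $1\le i\le r$, *port $i$* is the family of $G_i$. For $i>r$, it is the factor on the node of degree $\pi_i$. The total multiplicity of a port is $\mu_i$ or $1$, hence a unit.

Call a depth in $(D,N]$ *free* if it is not yet assigned and does not belong to a row of $\mathcal H$. The channel so far has two keys per gate of its own, one output key, and possibly $\gamma$. By Step 1, the number of free depths is therefore even. Pair them consecutively, and give each pair to the first port whose degree exceeds both members.

Port $i$ receives every free depth between $\pi_{i-1}$ and $\pi_i$, except perhaps the last. It may also receive the last free depth before $\pi_{i-1}$. Let $\mathcal R_i$ be the set of numbers $\pi_i-\delta$ for the depths $\delta$ it receives. By (i), its maximum is
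$$L_i=\pi_i-\pi_{i-1}+O(1),$$
and it omits $O(1)$ elements of $\{1,\dots,L_i\}$.

We have $g-O(1)\le L_i\le3\Delta+O(1)$, so $\sqrt{L_i}+O(1)\le D/16$. The table is therefore large enough for Lemma 4. That lemma gives a polynomial $\Psi_i$ for $\mathcal R_i$, of degree at most $L_i+D/16$. Add $\Psi_i$ to the perturbation of every factor in port $i$. These factors then have gap at least $\pi_{i-1}-D/8$. The differences between perturbations within a family do not change.

**Step 6: The gap condition.** A node has a family of one member, for which there is nothing to check. Consider the family of a base $G_l$ or $H_l$, of degree $d\le\Delta$. All its $\ell_j$ exceed $D/4$. A factor that follows one of its members is of one of three types:

- Its base is a later $G_i$. Its gap is at least $\pi_{i-1}-D/8\ge d-D/8$.
- Its base is some $H_i$ of degree at least $d+D$. Its gap exceeds $d$.
- Its base is a node. Its gap is the degree of that node, which exceeds $d$, or is at least $\Delta-D/8$ if the factor is a port.

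In every case the gap exceeds $d-D/4$, so Lemma 1 applies throughout. Thus $F$ covers exactly its rows of depth greater than $D$ outside $\mathcal H$. This holds once the seed keys are known, apart from $\gamma$ if this channel owns it.

**Step 7: Decoding.** Every keyed factor except the head has gap greater than $D$. The head is
$$G+X+(D/2-1)x^{D-1}+O(x^{D-2}).$$
So the top $D$ coefficients of $F$ agree with those of $G^\mu H^\nu$, except for corrections at depths $D-1$ and $D$. These corrections are determined by $G^{[1]}$ and $H^{[1]}$, because $X^{[1]}=H^{[1]}-G^{[1]}$.

The polynomial $E$ does not reach the top $D$ coefficients of $F_2$. By (1), at each depth $\delta\le D$ the two channels give two linear equations for $G^{[\delta]}$ and $H^{[\delta]}$, whose right sides are already known. Their determinant $\mu\nu'-\mu'\nu$ is a unit. So we obtain the top $D$ coefficients of $G$ and $H$. Lemma 3 gives all seed keys except $\gamma$, and in particular $a_2$.

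Now $F_2$ and $E$ cover disjoint sets, so $F_2+E$ covers their union. Decode the channel that owns $\gamma$, and then the other channel, using $F_2+E$ in place of $F_2$.

**Step 8: Cost.** There are $2D+(T-2D)=T$ keys. Every multiplication has two keys, except $W_2$, which has one. There are also two output keys. So there are $(T-1)/2$ multiplications.

Each key costs one addition. Forming $Y$ and the two sums $\Psi_0$ costs $O(D)$ more. Attaching the perturbations costs $O(\log n)$. The fills cost $O(\sum_i\sqrt{L_i})$ more. This is $O(\sqrt n)$, since the $L_i$ grow geometrically for $i\le r$ and there are $O(1)$ further ports. ∎

### B.4 Final construction and decoder

**Proof of Theorem 1.** If $n$ is even and $p\mid n$, output $xQ+c$, where $Q$ is the scheme of odd degree $n-1$. This uses $n/2+1$ multiplications. We may therefore assume that $n$ is odd or $p\nmid n$.

Let $k=2$ if $p\ne2$, and $k=3$ if $p=2$. Write $n=ks+j$ with $0\le j<k$. We apply Proposition 5 with $N_1=s$, write $S=F_1$ and $F=F_2$, and output
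$$P=\Omega+F .$$
Here $\Omega$ is computed from $S$ by a few gates with new keys, according to the following cases.

| Case | $n$ | $N_2$ | $\mathcal H$ | $T$ | New keys | New multiplications |
|---|---|---|---|---|---|---|
| 1: $p\ne2$ | $2s$ | $s$ | $\{1\}$ | $n-1$ | 1 | 1 |
| 2: $p\ne2$ | $2s+1$ | $s+1$ | $\{1,2\}$ | $n-2$ | 2 | 2 |
| 3: $p=2$ | $3s$ | $2s$ | $\{s+1,s+2\}$ | $n-2$ | 2 | 2 |
| 4: $p=2$ | $3s+1$ | $2s+1$ | $\{1,s+1,s+2,s+3\}$ | $n-4$ | 4 | 3 |
| 5: $p=2$ | $3s+2$ | $2s+1$ | $\{s,s+2,s+3\}$ | $n-4$ | 4 | 3 |

In each case $T$ is odd, and $N_1,N_2$ are not both divisible by $p$. In Case 1 this uses $p\nmid n$, and in Case 3 it uses that $s$ is odd. The totals are $n$ keys, $\lceil n/2\rceil$ multiplications and $n+O(\sqrt n)$ additions. It remains to define $\Omega$ and decode.

**Cases 1 and 2.** Put
$$\Omega_2=(S+x+\lambda)(S-x-\lambda)=S^2-x^2-2\lambda x-\lambda^2 .$$
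Take $\Omega=\Omega_2$ in Case 1 and $\Omega=x(\Omega_2+c)$ in Case 2. Then $E=\Omega-x^jS^2$ has degree at most 3 and covers $\mathcal H$.

**Cases 3 and 4.** Put $U=x+\lambda$ and $V=W_2+\lambda'$. In characteristic 2,
$$\begin{aligned}
\Omega_3&:=(S+U+V)\bigl((S+U)(S+V)+c\bigr)\\
&=S^3+(U^2+UV+V^2)S+UV(U+V)+c(S+U+V).
\end{aligned}$$
Apart from terms free of the new keys,
$$U^2+UV+V^2=\lambda W_2+\lambda'x+(\lambda^2+\lambda\lambda'+\lambda'^2).$$
Also $\deg UV(U+V)=5$. Hence $\Omega_3-S^3$ covers the rows $s+2,s+1,s$, with the keys $\lambda,\lambda',c$ respectively.

In Case 3, take $\Omega=\Omega_3$ with $c=0$. In Case 4, take $\Omega=x(\Omega_3+c')$. Then $E=\Omega-x^jS^3$ has degree at most $s+5$ and covers $\mathcal H$.

**Case 5.** Put $A=x+a_2$, so that $W_2=xA$. Compute
$$Z=x(S+\lambda)+\theta,\qquad \Omega=(S+A)\bigl(Z(Z+W_2+\sigma)+c\bigr).$$
With $B=\lambda x+\theta$ and $J=B(B+xA+\sigma)+c$, expansion in characteristic 2 gives
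$$\Omega=x^2S^3+\sigma xS^2+E,\qquad E=x^2A^2S+\sigma xAS+(S+A)J .$$
Here
$$J=\lambda x^3+(\theta+\lambda^2+a_2\lambda)x^2+(a_2\theta+\sigma\lambda)x+(c+\theta^2+\sigma\theta).$$
Once $\sigma$ is known, $J$ covers rows $3,2,0$. So $E$, which has degree at most $s+4$, covers $\mathcal H$.

**The decoder.** In every case, the top $s$ coefficients of $P$ agree with those of $x^jS^k$, except that in Cases 1–4 the leading coefficient of $F$ adds 1 to the last of them. Since $k$ is a unit, (1) determines $S$.

Subtract $x^jS^k$ from $P$. In Case 5, row $2s+1$ of the difference is $\sigma+1$, so we learn $\sigma$ and subtract $\sigma xS^2$ as well. What remains is $F+E$, and Proposition 5 determines all the other keys.

Every step is a polynomial formula in the coefficients of $P$. By Fact 1, the coefficient map is a polynomial automorphism. ∎
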